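\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[On the universality of $\ell_\infty/c_0$]{On the universality of $\ell_\infty/c_0$ and the Brech--Koszmider questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\ell_\infty/c_0$ can be isometrically universal for Banach spaces of density continuum while $\Pw/\fin$ is not a universal Boolean algebra, and indeed has no chain of type $\omega_2$. This settles, for the algebra $\Pw/\fin$, a question considered by Brech and Koszmider. We also answer another question of theirs, by finding in ZFC a Boolean algebra $B$ with no copy of $\Pw$ such that $C(\St(B))$ contains $\ell_\infty$ isometrically.
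\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare the universality of the Boolean algebra $\Pw/\fin$ with that of the Banach space $\ell_\infty/c_0=C(\omega^*)$, where $\omega^*=\beta\omega\setminus\omega$. A Boolean algebra of size $\mathfrak c$ is \emph{universal} if all Boolean algebras of size at most $\mathfrak c$ embed into it. A Banach space of density $\mathfrak c$ is \emph{isometrically universal} if all Banach spaces of density at most $\mathfrak c$ embed into it linearly and isometrically. We write $\St(A)$ for the Stone space of $A$. If $A$ is universal, then $C(\St(A))$ is isometrically universal.

The subject goes back to Parovi\v{c}enko \cite{Pa}, who embedded every Boolean algebra of size $\aleph_1$ into $\Pw/\fin$. So CH makes both $\Pw/\fin$ and $\ell_\infty/c_0$ universal. Following the work of Laver \cite{La} on linear orders, Baumgartner, Frankiewicz and Zbierski \cite{BFZ} obtained the same conclusion in a model where CH fails. In the other direction, Kunen \cite{Ku} showed that $\Pw/\fin$ has no chain of type $\omega_2$ in the Cohen model, and Brech and Koszmider \cite{BK1} showed that $C([0,\omega_2])$ does not embed into $\ell_\infty/c_0$ there. Further non-embedding results are due to Todorcevic \cite{To} and to Krupski and Marciszewski \cite{KM}; see the survey \cite{Ko}.

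In \cite{BK2}, Brech and Koszmider took up the question whether the isometric universality of $C(\St(A))$ requires $A$ to be universal. They gave a counterexample by constructing an algebra for the purpose. This left open the case $A=\Pw/\fin$, which they discuss right after their main theorem. As they point out, the two structures can differ on a single object: under OCA the measure algebra does not embed into $\Pw/\fin$ \cite{DH}, although $L_\infty$ embeds isometrically into $\ell_\infty/c_0$. To our knowledge, however, every published proof that $\ell_\infty/c_0$ is universal in some model goes through the universality of $\Pw/\fin$. They also asked whether an isometric copy of $\ell_\infty$ in $C(\St(B))$ yields a copy of $\Pw$ in $B$.

In Section 3 we settle the case of $\Pw/\fin$. We build a model, with $\mathfrak c=\aleph_2$ or arbitrarily large, in which $\ell_\infty/c_0$ is isometrically universal, yet no quotient of $\Pw$ by an $F_\sigma$ ideal has a chain of type $\omega_2$. In this model $\Pw/\ZZ$ is universal, where $\ZZ$ is the ideal of sets of density zero. In Section 4 we answer the question about $\ell_\infty$ negatively in ZFC. We do not decide the remaining problem of \cite{BK2}, whether the existence of some isometrically universal space implies the existence of some universal algebra.

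The method comes from Golshani and Shelah \cite[Section 5.3]{GS}. To separate the principles $C_n(\kappa)$ and $C_{n+1}(\kappa)$, they add subsets of $\omega$ by finite conditions which promise that certain patterns will never occur again. They then show, by transporting conditions between isomorphic supports, that these promises leave enough freedom to rule out another kind of configuration. Our conditions promise only that the forbidden patterns will be \emph{rare}. We transport conditions along a long path, and use the permitted exceptions to make a small change at each step. The use of isomorphic names against chains is due to Kunen \cite{Ku}, building the universal object along the forcing follows \cite{La,BFZ}, and the accumulation of small changes is akin to Hjorth's turbulence \cite{Hj}.

\section{On systems of patterns and their realizations}

In this section we isolate a single object which yields all the universality statements. We code closed subsets of Cantor cubes by their finite patterns, since these codes are absolute.

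\begin{definition}
\begin{itemize}
\item[$(a)$] A \emph{system} on a set $D$ is a non-empty set $K$ of finite partial functions from $D$ to $2$, closed under restrictions, such that for all $t\in K$ and $\xi\in D$, some extension of $t$ in $K$ is defined at $\xi$.
\item[$(b)$] For finite $u\subseteq D$ let $K(u)=K\cap 2^u$. For $E\subseteq D$ let $K\rs E=\{t\in K:\dom(t)\subseteq E\}$; we say that $K$ \emph{extends} $K\rs E$. Let $[K]$ be the set of $x\in 2^D$ all of whose finite restrictions are in $K$.
\item[$(c)$] A system $K$ on an infinite cardinal $\kappa$ is \emph{universal} if for every system $M$ on $\kappa$, some injection $f:\kappa\to\kappa$ carries $M$ onto $K\rs f[\kappa]$.
\end{itemize}
\end{definition}

Every non-empty closed subset of $2^D$ is $[K]$ for a unique system $K$. By compactness, $[K]$ projects onto $[K\rs E]$ for each $E\subseteq D$.

\begin{lemma}\label{amalg}
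Let $K_0,K_1$ be systems on $D_0,D_1$ with the same restriction to $D_0\cap D_1$. Then some system on $D_0\cup D_1$ extends both.
\end{lemma}

\begin{proof}
The closed set $\{x\in 2^{D_0\cup D_1}:x\rs D_0\in[K_0],\ x\rs D_1\in[K_1]\}$ projects onto both $[K_0]$ and $[K_1]$. Take its system.
\end{proof}

Let $I_j=[2^j-1,2^{j+1}-1)$ and $I_{<n}=\bigcup_{j<n}I_j$. The blocks $I_j$ partition $\omega$, and
\[
\ZZ=\{a\subseteq\omega:\lim_j 2^{-j}|a\cap I_j|=0\}.
\]
Compact spaces are Hausdorff and non-empty, and compact convex sets lie in locally convex spaces. We write $\Prob(X)$ for the Radon probability measures on $X$, with the weak$^*$ topology.

\begin{definition}
A sequence $\langle x_m:m<\omega\rangle$ in $2^\kappa$ is a \emph{realization} of a system $K$ on $\kappa$ if the cluster points in $\Prob(2^\kappa)$ of the sequence
\[
\mu_j=2^{-j}\sum_{m\in I_j}\delta_{x_m}\qquad(j<\omega)
\]
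are exactly the measures concentrated on $[K]$.
\end{definition}

The points $x_m$ are not required to lie in $[K]$.

\begin{lemma}\label{transfer}
Assume that some universal system $K$ on $\kappa$ has a realization. Then:
\begin{itemize}
\item[$(a)$] Every Boolean algebra of size at most $\kappa$ embeds into $\Pw/\ZZ$.
\item[$(b)$] Every compact convex set of weight at most $\kappa$ is a continuous image of $\omega^*$.
\item[$(c)$] Every Banach space of density at most $\kappa$ embeds isometrically into $\ell_\infty/c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By universality, $[K]$ maps continuously onto every non-empty closed subset of $2^\kappa$, and hence onto every compact space of weight at most $\kappa$.

$(a)$ For clopen $U\subseteq 2^\kappa$ let $h(U)=\{m:x_m\in U\}$. This is a Boolean homomorphism, and
\[
h(U)\in\ZZ\iff\lim_j\mu_j(U)=0\iff U\cap[K]=\emptyset.
\]
So the clopen algebra of $[K]$ embeds into $\Pw/\ZZ$, and Stone duality gives $(a)$.

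$(b)$ The map $\mathcal U\mapsto\lim_{\mathcal U}\mu_j$ is continuous from $\omega^*$ onto $\Prob([K])$. Let $C$ be compact convex of weight at most $\kappa$, and let $g:[K]\to C$ be a continuous surjection. Send $\nu\in\Prob([K])$ to the barycenter of its image under $g$. This map is continuous, and it is onto $C$ because it sends $\delta_x$ to $g(x)$.

$(c)$ If $X$ has density at most $\kappa$, then $(b)$ applies to the dual ball $B_{X^*}$ with the weak$^*$ topology. This gives isometric embeddings $X\to C(B_{X^*})\to C(\omega^*)$.
\end{proof}

\section{On a question of Brech--Koszmider}

In this section we show that the isometric universality of $\ell_\infty/c_0$ does not imply the universality of $\Pw/\fin$. Ideals on $\omega$ are proper and contain the finite sets.

\begin{theorem}\label{main}
Assume:
\begin{itemize}
\item[$(1)$] CH holds,
\item[$(2)$] $\kappa\geq\aleph_2$ is regular and $\kappa^{<\kappa}=\kappa$.
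\end{itemize}
Then there is a c.c.c. generic extension in which $\mathfrak c=\kappa$ and:
\begin{itemize}
\item[$(a)$] Every Boolean algebra of size at most $\mathfrak c$ embeds into $\Pw/\ZZ$.
\item[$(b)$] Every compact convex set of weight at most $\mathfrak c$ is a continuous image of $\omega^*$.
\item[$(c)$] Every Banach space of density at most $\mathfrak c$ embeds isometrically into $\ell_\infty/c_0$.
\item[$(d)$] If $\mathcal I$ is an $F_\sigma$ ideal, then $\Pw/\mathcal I$ has no strictly increasing $\omega_2$-sequence.
\end{itemize}
In particular, $\Pw/\fin$ is not universal there, and $[0,\omega_2]$ is not a continuous image of $\omega^*$.
\end{theorem}

\begin{remark}
In $(d)$, Parovi\v{c}enko's theorem prevents us from replacing $\omega_2$ by a smaller ordinal, and $(a)$ prevents us from replacing $F_\sigma$ by $F_{\sigma\delta}$.
\end{remark}

We assume $(1)$ and $(2)$ throughout the section. Subsection 3.1 introduces the finite objects used as conditions. The forcing is defined in Subsection 3.2, and Subsection 3.3 shows that it adds a universal system together with a realization. Subsection 3.4 contains the main combinatorial lemma, from which the theorem is deduced in Subsection 3.5.

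\subsection{Approximations with a tolerance}

For $H\subseteq 2^u$ and any set $S$, write $H\rs S=\{t\rs(u\cap S):t\in H\}$.

\begin{definition}
\begin{itemize}
\item[$(a)$] An \emph{approximation} is a tuple $p=(u^p,n^p,s^p,H^p,\eps^p)$ consisting of a finite \emph{support} $u^p\subseteq\kappa$, a \emph{length} $n^p<\omega$, a \emph{stem} $s^p:I_{<n^p}\to 2^{u^p}$, a non-empty set $H^p\subseteq 2^{u^p}$ of allowed patterns, and a rational \emph{tolerance} $\eps^p\in(0,1]$.
\item[$(b)$] We let $q\leq p$ ($q$ extends $p$) if:
\begin{itemize}
\item[(b-1)] $u^p\subseteq u^q$, $n^p\leq n^q$, $\eps^q\leq\eps^p$ and $H^q\rs u^p\subseteq H^p$;
\item[(b-2)] $s^p(m)\subseteq s^q(m)$ for all $m\in I_{<n^p}$;
\item[(b-3)] $|\{m\in I_j:s^q(m)\rs u^p\notin H^p\}|\leq\eps^p2^j$ whenever $n^p\leq j<n^q$.
\end{itemize}
\item[$(c)$] The \emph{restriction} $p\rs S$ has support $u^p\cap S$, stem $m\mapsto s^p(m)\rs(u^p\cap S)$ and allowed patterns $H^p\rs S$. Its length and tolerance are those of $p$.
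\item[$(d)$] We say $p$ and $q$ \emph{match} if $n^p=n^q$ and $s^p(m)$, $s^q(m)$ agree on $u^p\cap u^q$ for all $m\in I_{<n^p}$. Then $p\wedge q$ has support $u^p\cup u^q$, length $n^p$, stem $m\mapsto s^p(m)\cup s^q(m)$, tolerance $\min\{\eps^p,\eps^q\}$, and
\[
H^{p\wedge q}=\{t\in 2^{u^p\cup u^q}:t\rs u^p\in H^p,\ t\rs u^q\in H^q\}.
\]
\end{itemize}
\end{definition}

The relation $\leq$ is a partial order. We have $p\leq p\rs S$, and $q\leq p$ implies $q\rs S\leq p\rs S$. If $H^{p\wedge q}\neq\emptyset$, then $p\wedge q$ is an approximation extending $p$ and $q$.

\begin{remark}
Suppose we took tolerance $0$, and allowed exactly the patterns which are not constantly $1$ on any member of a given family $\mathcal A$ of finite sets. We would then get, in essence, the forcing $\QQ_{\kappa,\mathcal A}$ of \cite{GS}. See also the folklore forcing in \cite[Section 3.1]{FKV}. The positivity of the tolerance is needed only in Lemma \ref{cycle}.
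\end{remark}

\begin{lemma}\label{lift}
Let $p,r$ be approximations with $u^r\subseteq S$ and $r\leq p\rs S$. Then there is $p'\leq p$, differing from $p$ at most in length and stem, such that $p'$ matches $r$, $p'\wedge r$ is an approximation, and $(p'\wedge r)\rs S=r$.
\end{lemma}

\begin{proof}
Let $v=u^p\cap S=u^p\cap u^r$, and give $p'$ length $n^r$. For $m\in I_{<n^r}\setminus I_{<n^p}$, let $s^{p'}(m)\in 2^{u^p}$ extend $s^r(m)\rs v$, and choose it in $H^p$ whenever $s^r(m)\rs v\in H^p\rs v$. Then $p'$ matches $r$, and clause (b-3) for $r\leq p\rs S$ gives $p'\leq p$.

As $H^r\rs v\subseteq H^p\rs v$, every member of $H^r$ extends to a member of $H^{p'\wedge r}$. Since also $\eps^r\leq\eps^p$, the conclusion follows.
\end{proof}

\subsection{On the forcing notion $\PP$}

Fix a point $*\notin\kappa$. Consider the pairs $(\zeta,\tau)$ where $\zeta<\kappa$ and $\tau$ is a set of fewer than $\kappa$ pairs $(\check t,p)$, with $t$ a finite partial function from $\zeta\cup\{*\}$ to $2$ and $p$ an approximation. As $\kappa^{<\kappa}=\kappa$, we can list them as $\langle(\zeta_\xi,\tau_\xi):\xi<\kappa\rangle$, each one appearing $\kappa$ times.

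\begin{definition}\label{forcing}
We define by recursion sets $\PP_\xi$ of approximations ($\xi\leq\kappa$), ordered by $\leq$, and $\PP_\xi$-names $\dot K_\xi$ ($\xi<\kappa$).
\begin{itemize}
\item[$(1)$] $p\in\PP_\xi$ iff $u^p\subseteq\xi$ and either $u^p=\emptyset$ or, for $\eta=\max u^p$,
\[
p\rs\eta\in\PP_\eta\quad\text{and}\quad p\rs\eta\Vdash_{\PP_\eta}\dot K_\eta(u^p)\subseteq H^p.
\]
\item[$(2)$] Let $\dot K_{<\xi}$ name $\{\emptyset\}\cup\bigcup_{\eta<\xi}\dot K_\eta$. Then $\PP_\xi$ forces that $\dot K_\xi$ is a system on $\xi+1$ extending the system $\dot K_{<\xi}$.
\item[$(3)$] If $\zeta_\xi\leq\xi$ and $\tau_\xi$ is a $\PP_\xi$-name, then $\PP_\xi$ also forces the following: if $\tau_\xi$ is a system on $\zeta_\xi\cup\{*\}$ extending $\dot K_{<\xi}\rs\zeta_\xi$, then $\dot K_\xi$ extends the copy of $\tau_\xi$ in which $*$ is renamed $\xi$.
\end{itemize}
Finally, let $\PP=\PP_\kappa$ and $\dot K=\dot K_{<\kappa}$.
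\end{definition}

The next lemma shows that $\PP_\eta$ is a complete suborder of $\PP_\xi$ for $\eta<\xi$, and its proof at stage $\xi$ uses only the names $\dot K_\eta$ with $\eta<\xi$. So $(2)$ makes sense, and a name satisfying $(2)$ and $(3)$ exists by Lemma \ref{amalg} and the maximum principle. Note that $\PP_\xi=\{p\in\PP:u^p\subseteq\xi\}$. For non-empty finite $u$ we regard $\dot K(u)$ as the $\PP_{\max u}$-name $\dot K_{\max u}(u)$.

\begin{lemma}\label{initial}
Let $\eta\leq\xi\leq\kappa$ and $p\in\PP_\xi$.
\begin{itemize}
\item[$(a)$] $p\rs\eta\in\PP_\eta$, and for every $r\leq p\rs\eta$ in $\PP_\eta$ there is $q\leq p$ in $\PP_\xi$ with $q\rs\eta=r$.
\item[$(b)$] $\PP_\eta$ is a complete suborder of $\PP_\xi$.
\item[$(c)$] $p\Vdash_{\PP_\xi}\dot K(u^p)\subseteq H^p$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\xi$.

$(a)$ If $u^p\subseteq\eta$, take $q=r$. Otherwise let $\zeta=\max u^p$, so that $\eta\leq\zeta<\xi$. The induction hypothesis for $p\rs\zeta\in\PP_\zeta$ shows that $p\rs\eta\in\PP_\eta$, and gives $r'\leq p\rs\zeta$ in $\PP_\zeta$ with $r'\rs\eta=r$. Lemma \ref{lift} gives $q=p'\wedge r'\leq p$ with $q\rs\zeta=r'$.

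In $\PP_\zeta$, the condition $r'$ forces $\dot K_\zeta(u^p)\subseteq H^p$, since it extends $p\rs\zeta$. It also forces $\dot K_\zeta(u^{r'})\subseteq H^{r'}$, by $(c)$ for $\zeta$. So it forces $\dot K_\zeta(u^q)\subseteq H^q$, and $q\in\PP_\xi$.

$(b)$ If $q\in\PP_\xi$ extends two members of $\PP_\eta$, then so does $q\rs\eta$. Together with $(a)$, this proves $(b)$.

$(c)$ This is trivial if $u^p=\emptyset$. Otherwise it follows from $(b)$ and $p\leq p\rs\max u^p$.
\end{proof}

We record a consequence of $(a)$ and $(b)$.
\begin{itemize}
\item[$(\dagger)$] If $p\in\PP$ forces a $\Delta_0$ statement about $\PP_\eta$-names, then $p\rs\eta$ forces it, both in $\PP_\eta$ and in $\PP$.
\end{itemize}

\begin{lemma}\label{basic}
Let $p\in\PP$.
\begin{itemize}
\item[$(a)$] Suppose $p'\leq p$ is an approximation with support $u^p$, and $p\Vdash\dot K(u^p)\subseteq H^{p'}$. Then $p'\in\PP$. The hypothesis on $H^{p'}$ holds in particular if $H^{p'}=H^p$.
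\item[$(b)$] If $q\in\PP$ matches $p$, then $p\wedge q\in\PP$.
\item[$(c)$] If $r\in\PP$, $u^r\subseteq S$ and $r\leq p\rs S$, then some $q\leq p$ in $\PP$ has $q\rs S=r$.
\item[$(d)$] $\PP$ is c.c.c.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ We use induction on $|u^p|$, the empty case being trivial. Let $\eta=\max u^p$. By $(\dagger)$, $p\rs\eta$ forces $\dot K(u^p)\subseteq H^{p'}$, and hence $\dot K(u^p\cap\eta)\subseteq H^{p'}\rs\eta$. By induction $p'\rs\eta\in\PP$. It extends $p\rs\eta$, so it forces $\dot K(u^p)\subseteq H^{p'}$, as required. The last sentence is Lemma \ref{initial}$(c)$.

$(b)$ Let $u=u^p\cup u^q$ and $H=H^{p\wedge q}$. We use induction on $|u|$, and may assume $u\neq\emptyset$. Let $\eta=\max u$. By induction $r=(p\rs\eta)\wedge(q\rs\eta)\in\PP$. By Lemma \ref{initial}$(c)$ and $(\dagger)$, $r$ forces $\dot K(u^p)\subseteq H^p$ and $\dot K(u^q)\subseteq H^q$. So it forces $\dot K(u)\subseteq H$.

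In particular $H\neq\emptyset$, and $r$ forces $\dot K(u\cap\eta)\subseteq H\rs\eta$. Now $(p\wedge q)\rs\eta$ extends $r$ and has the same support, so it is in $\PP$ by $(a)$. It forces $\dot K(u)\subseteq H$, and therefore $p\wedge q\in\PP$.

$(c)$ Take $p'$ from Lemma \ref{lift}. Then $p'\in\PP$ by $(a)$, and $q=p'\wedge r\in\PP$ by $(b)$.

$(d)$ Given uncountably many conditions, we may assume that they have the same length and that their supports form a $\Delta$-system. Their stems have only finitely many restrictions to the root, so two of them match.
\end{proof}

Fix a large enough regular $\chi$. Call $N\prec(\mathcal H(\chi),\in)$ \emph{suitable} if it is countable and contains the sequences of Definition \ref{forcing}.

\begin{lemma}\label{model}
Let $N$ be suitable, $S=N\cap\kappa$ and $p\in\PP$. Then:
\begin{itemize}
\item[$(a)$] $p\rs S\in\PP$.
\item[$(b)$] If $p$ forces a $\Delta_0$ statement about names in $N$, then so does $p\rs S$.
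\end{itemize}
\end{lemma}

\begin{proof}
First we show that $(a)$ for $p$ implies $(b)$ for $p$. Note that $p\rs S\in N$. If it does not force the statement, then by elementarity some $r\leq p\rs S$ in $\PP\cap N$ forces the negation. As $u^r\subseteq S$, Lemma \ref{basic}$(c)$ shows that $r$ is compatible with $p$, which is impossible.

We prove $(a)$ by induction on $|u^p|$. We may assume $u^p\cap S\neq\emptyset$; let $\eta$ be its maximum. By Lemma \ref{initial}$(c)$ and $(\dagger)$, $p\rs\eta$ forces
\[
\dot K_\eta(u^p\cap S)\subseteq H^p\rs S,
\]
and the parameters of this statement are in $N$. By induction, $(a)$ and hence $(b)$ hold for $p\rs\eta$. So $(p\rs\eta)\rs S=(p\rs S)\rs\eta$ is a condition forcing the displayed statement. This means that $p\rs S\in\PP$.
\end{proof}

\subsection{On the generic system}

Let $G$ be $\PP$-generic over $V$, and let $K=\dot K[G]$.

\begin{lemma}\label{generic}
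In $V[G]$, the system $K$ is universal and has a realization.
\end{lemma}

\begin{proof}
Let $M\in V[G]$ be a system on $\kappa$. We define an increasing $f:\kappa\to\kappa$ so that $f\rs i$ carries $M\rs i$ onto $K\rs f[i]$ for every $i\leq\kappa$. This property is preserved at limits, as systems consist of finite functions.

Given $f\rs i$ with $i<\kappa$, choose $\zeta<\kappa$ with $f[i]\subseteq\zeta$. Copy $M\rs(i+1)$ to $f[i]\cup\{*\}$, using $f\rs i$ and $i\mapsto *$. By Lemma \ref{amalg}, some system $M'$ on $\zeta\cup\{*\}$ extends both this copy and $K\rs\zeta$. By the c.c.c., $M'$ has a nice name $\tau$ of size less than $\kappa$, and $\tau$ is a $\PP_\xi$-name for all large enough $\xi<\kappa$. Choose such a $\xi\geq\zeta$ with $(\zeta_\xi,\tau_\xi)=(\zeta,\tau)$. By Definition \ref{forcing}$(3)$ we may put $f(i)=\xi$. Thus $K$ is universal.

\begin{claim}
Let $u\subseteq\kappa$ be finite, $n<\omega$ and $\delta>0$. The conditions $p$ such that $u\subseteq u^p$, $n^p\geq n$, $\eps^p\leq\delta$ and $p\Vdash\dot K(u)=H^p\rs u$ are dense.
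\end{claim}

\begin{proof}
Every approximation with support $\{\xi\}$ which allows both patterns is a condition. So by Lemma \ref{basic}$(b)$ we can enlarge the support of a given condition to include $u$. Extend further to a condition $p$ forcing $\dot K(u)=J$ for some $J$. By Lemma \ref{basic}$(a)$ we may replace $H^p$ by $\{t\in H^p:t\rs u\in J\}$, lower the tolerance, and lengthen the stem using allowed patterns.
\end{proof}

It follows that $x_m=\bigcup\{s^p(m):p\in G,\ m\in I_{<n^p}\}$ belongs to $2^\kappa$. Let $\mu_j$ be the associated measures. If $p\in G$ is as in the claim, then (b-3) gives
\[
\mu_j(\{x:x\rs u\notin K(u)\})\leq\delta\qquad\text{for all }j\geq n^p.
\]
So every cluster point of $\langle\mu_j:j<\omega\rangle$ vanishes on each of the clopen sets $\{x:x\rs u\notin K(u)\}$. Being Radon, it is concentrated on $[K]$.

Conversely, suppose $p_0\in G$ forces $t_i\in\dot K(u)$ for all $i<2^d$. Let $p\leq p_0$ be as in the claim, with $j=n^p\geq d$. We can lengthen $p$ by the block $I_j$, using $2^{j-d}$ times an allowed extension of $t_i$, for each $i<2^d$. By genericity, for infinitely many $j$ the marginal of $\mu_j$ on $2^u$ is $2^{-d}\sum_{i<2^d}\delta_{t_i}$. Such averages are dense among the probability measures on $K(u)$, and the finite marginals generate the weak$^*$ topology. So every measure concentrated on $[K]$ is a cluster point.
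\end{proof}

\subsection{On paths of conditions}

In this subsection $S^-$ and $S^+$ are the traces on $\kappa$ of two suitable models, $R=S^-\cap S^+$, and $\pi:S^-\to S^+$ is a bijection which is the identity on $R$. By renaming coordinates, $\pi$ acts on approximations with support in $S^-$, and this action preserves $\leq$ in both directions. We assume that $\pi$ maps
\[
\QQ=\{r\in\PP:u^r\subseteq S^-\}
\]
onto $\{r\in\PP:u^r\subseteq S^+\}$.

\begin{definition}
\begin{itemize}
\item[$(a)$] For $e\in\PP$ let $e^-=e\rs S^-$ and $e^+=\pi^{-1}(e\rs S^+)$. Both belong to $\QQ$, by Lemma \ref{model}.
\item[$(b)$] A \emph{path} is a sequence $\langle e_i:i<L\rangle$ in $\PP$, where $0<L<\omega$, such that $e_i^+=e_{i+1}^-$ for $i+1<L$. Its \emph{edges} are the $e_i$. Its \emph{vertices} are $r_0=e_0^-$ and $r_{i+1}=e_i^+$ for $i<L$.
\item[$(c)$] A path $\langle e'_i:i<L\rangle$ \emph{extends} $\langle e_i:i<L\rangle$ if $e'_i\leq e_i$ for all $i<L$.
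\end{itemize}
\end{definition}

The edges of a path need not be compatible with one another. However, $e^-\rs R=e\rs R=e^+\rs R$ for every $e$. So all edges and vertices of a path have the same restriction to $R$, and in particular the same length and tolerance.

\begin{lemma}\label{paths}
\begin{itemize}
\item[$(a)$] If $a,b\in\QQ$ and $a\rs R=b\rs R$, then $e=a\wedge\pi(b)$ is a condition with $e^-=a$ and $e^+=b$.
\item[$(b)$] Suppose one edge of a path is extended in $\PP$, or one vertex is extended in $\QQ$. Then some extension of the path has exactly the given condition in that place.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ The supports of $a$ and $\pi(b)$ meet in $u^a\cap R=u^b\cap R$, so the two conditions match. Since $H^a\rs R=H^{\pi(b)}\rs R$, the set $H^e$ projects onto both $H^a$ and $H^{\pi(b)}$. The tolerances agree, and the conclusion follows.

$(b)$ By Lemma \ref{basic}$(c)$, for every $e\in\PP$ and $r\leq e^-$ in $\QQ$ there is $e'\leq e$ with $(e')^-=r$. Then $(e')^+\leq e^+$. The same holds with $-$ and $+$ interchanged. Apply this one edge at a time, moving away from the given place in both directions.
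\end{proof}

We come to the main lemma. It says that every condition below a certain $c_0$ can be traversed backwards by a path whose edges lie below finitely many members of a dense set, fixed in advance.

\begin{lemma}\label{cycle}
Assume:
\begin{itemize}
\item[$(1)$] $p_*\in\PP$ and $u^{p_*}\subseteq R$,
\item[$(2)$] $\mathcal D$ is an open dense subset of $\{p\in\PP:p\leq p_*\}$.
\end{itemize}
Then there are $0<L<\omega$, $q_0,\dots,q_{L-1}\in\mathcal D$ and $c_0\leq p_*$ with the following property. For every $c\leq c_0$ there is a path $\langle g_i:i<L\rangle$ such that $g_i\leq q_i$ for all $i<L$, the first vertex extends $c^+$, and the last vertex extends $c^-$.
\end{lemma}

\begin{proof}
Note that $e\leq p_*$ implies $e^-,e^+\leq p_*$, by $(1)$. Fix $q\in\mathcal D$, choose $d$ with $2^{-d}\leq\eps^q/3$, and let $L=2^{d+1}$. Put $f=q^+\wedge\pi(q^-)$. By Lemma \ref{paths}$(a)$, the sequence $\langle q,f,q,f,\dots,q,f\rangle$ with $L$ terms is a path, and its edges extend $p_*$. Using Lemma \ref{paths}$(b)$ finitely many times, extend it to a path $\langle e_i:i<L\rangle$ whose edges are in $\mathcal D$ and have a common length $n\geq d$. Let $\eps\leq\eps^q$ be their common tolerance. Set
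\[
q_i=\begin{cases}q&\text{if $i$ is even,}\\ e_i&\text{if $i$ is odd.}\end{cases}
\]
Thus $e_i\leq q_i$ for all $i<L$.

Let $\bar e_i$ be $e_i$ with its tolerance lowered to $\eps/3$. By Lemma \ref{basic}$(a)$ these are conditions. They form a path, say with vertices $r_0,\dots,r_L$. Put $c_0=r_L\wedge\pi(r_0)$, so that $c_0\leq p_*$, $c_0^-=r_L$ and $c_0^+=r_0$.

Now let $c\leq c_0$ and $n'=n^c$. Then $c^+\leq r_0$ and $c^-\leq r_L$. By Lemma \ref{paths}$(b)$, the path $\langle\bar e_i:i<L\rangle$ has two extensions $\langle e^\iota_i:i<L\rangle$, for $\iota=0,1$, whose vertices $r^\iota_i$ satisfy
\[
r^0_0=c^+\qquad\text{and}\qquad r^1_L=c^-.
\]
Every edge and vertex of either path has restriction $c\rs R$ to $R$, and hence has length $n'$.

We pass gradually from the stems of the first path to those of the second. There are $2^d$ even numbers below $L$, and $n\geq d$. So we can choose sets
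\[
\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_L=I_{<n'}
\]
such that $Y_{i+1}=Y_i$ for odd $i$, and $|(Y_{i+1}\setminus Y_i)\cap I_j|=2^{j-d}$ for even $i$ and $n\leq j<n'$. Let $\iota(i,m)=1$ if $m\in Y_i$, and $\iota(i,m)=0$ otherwise.

For $i<L$ and $m\in I_{<n'}$ write $t^\iota_i(m)=s^{e^\iota_i}(m)\rs u^{q_i}$. Let $q'_i$ have the support, allowed patterns and tolerance of $q_i$. Give it length $n'$ and the stem
\[
s^{q'_i}(m)(\xi)=
\begin{cases}
t_i^{\iota(i+1,m)}(m)(\xi)&\text{if }\xi\in u^{q_i}\cap S^+,\\
t_i^{\iota(i,m)}(m)(\xi)&\text{if }\xi\in u^{q_i}\setminus S^+.
\end{cases}
\]

\begin{claim}
For each $i<L$ we have $q'_i\leq q_i$, and hence $q'_i\in\PP$.
\end{claim}

\begin{proof}
For $m\in I_{<n}$, both $t^0_i(m)$ and $t^1_i(m)$ equal $s^{e_i}(m)\rs u^{q_i}$. As $e_i\leq q_i$, this gives (b-2), and also (b-3) for $j<n$.

Let $n\leq j<n'$. We have $e^\iota_i\leq\bar e_i$ and $H^{e_i}\rs u^{q_i}\subseteq H^{q_i}$. So for each $\iota$, at most $\eps2^j/3$ points $m\in I_j$ satisfy $t^\iota_i(m)\notin H^{q_i}$. If $m\notin Y_{i+1}\setminus Y_i$, then $s^{q'_i}(m)$ is one of $t^0_i(m)$ and $t^1_i(m)$. Hence the proportion of $m\in I_j$ with $s^{q'_i}(m)\notin H^{q_i}$ is at most $2\eps/3\leq\eps^{q_i}$ for odd $i$, and at most
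\[
2\eps/3+2^{-d}\leq\eps^q=\eps^{q_i}
\]
for even $i$. So $q'_i\leq q_i$, and $q'_i\in\PP$ by Lemma \ref{basic}$(a)$.
\end{proof}

It remains to extend the conditions $q'_i$ to a path. For $i\leq L$ and $m\in I_{<n'}$, let $\sigma_i(m)\in 2^{S^-}$ be the value at $m$ of the stem of $r_i^{\iota(i,m)}$, extended by zeros. Say that $r\in\QQ$ \emph{follows} $\sigma_i$ if $n^r=n'$ and $s^r(m)\subseteq\sigma_i(m)$ for all $m\in I_{<n'}$. We have:
\begin{itemize}
\item[(i)] $\sigma_i(m)\rs R$ does not depend on $i$;
\item[(ii)] $c^+$ follows $\sigma_0$, and $c^-$ follows $\sigma_L$;
\item[(iii)] $(q'_i)^-$ follows $\sigma_i$, and $(q'_i)^+$ follows $\sigma_{i+1}$.
\end{itemize}
Here (i) holds because all the vertices restrict to $c\rs R$, and (ii) holds by the choice of $Y_0$ and $Y_L$. Item (iii) comes from the definition of $s^{q'_i}$, since $t^0_i(m)$ and $t^1_i(m)$ agree on the coordinates in $R$.

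Going forwards, define
\[
a_0=c^+,\qquad f_i=a_i\wedge q'_i,\qquad a_{i+1}=f_i^+.
\]
We check by induction that these are conditions and that $a_i$ follows $\sigma_i$. If $a_i$ follows $\sigma_i$, then it matches $q'_i$ by (iii), so $f_i\in\PP$. Each coordinate of $f_i$ in $S^+$ belongs to $u^{q_i}$ or to $u^{a_i}\cap R$. So $a_{i+1}$ follows $\sigma_{i+1}$, by (iii) and (i).

Both $a_L$ and $c^-$ follow $\sigma_L$, so they match, and $b_L=a_L\wedge c^-\in\QQ$. Now go backwards. Given $b_{i+1}\leq a_{i+1}=f_i^+$ in $\QQ$, use Lemma \ref{basic}$(c)$ to find $g_i\leq f_i$ with $g_i^+=b_{i+1}$, and put $b_i=g_i^-$. Then $b_i\leq a_i$, since $g_i\leq a_i$ and $u^{a_i}\subseteq S^-$.

The sequence $\langle g_i:i<L\rangle$ is a path with vertices $b_0,\dots,b_L$. It satisfies $g_i\leq q'_i\leq q_i$, $b_0\leq c^+$ and $b_L\leq c^-$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

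We force with $\PP$. It is c.c.c. of size $\kappa=\kappa^{\aleph_0}$, so it preserves cardinals and forces $\mathfrak c\leq\kappa$. By Lemma \ref{generic}, the conclusions of Lemma \ref{transfer} hold in the extension. They imply $\mathfrak c\geq\kappa$, and give $(a)$, $(b)$ and $(c)$.

For $(d)$ we use Mazur's description of $F_\sigma$ ideals \cite{Ma}. For each such ideal $\mathcal I$ there is a monotone, subadditive $\varphi:[\omega]^{<\omega}\to\omega$ with $\varphi(\emptyset)=0$ such that
\[
a\in\mathcal I\iff\sup\{\varphi(F):F\in[a]^{<\omega}\}<\infty.
\]
(A real-valued $\varphi$ can be rounded up.) Suppose that $p_*$ forces that $\dot\varphi$ describes an ideal $\dot{\mathcal I}$ in this way, and that $\dot h_\alpha\subseteq\omega$, for $\alpha<\omega_2$, satisfy
\[
\dot h_\alpha\setminus\dot h_\beta\in\dot{\mathcal I}\quad\text{and}\quad\dot h_\beta\setminus\dot h_\alpha\notin\dot{\mathcal I}\qquad(\alpha<\beta<\omega_2).
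\]

Work in $V$. For each $\alpha<\omega_2$ choose a suitable $N_\alpha$ containing $p_*$, $\dot\varphi$ and $\dot h_\alpha$. Let $S_\alpha=N_\alpha\cap\kappa$ and $\QQ_\alpha=\{r\in\PP:u^r\subseteq S_\alpha\}$. By CH, for $\aleph_2$ many $\alpha$ the sets $S_\alpha$ form a $\Delta$-system, say with root $R$. Note that $u^{p_*}\subseteq R$. For each such $\alpha$ consider $S_\alpha$, $R$, $\QQ_\alpha$ and the sets
\[
\{(r,F,F'):r\Vdash\dot h_\alpha\cap F=F'\},\qquad\{(r,F,l):r\Vdash\dot\varphi(F)=l\},
\]
where $r\in\QQ_\alpha$, $F,F'\in[\omega]^{<\omega}$ and $l<\omega$. Transport these objects along the order isomorphism of $S_\alpha$ with a countable ordinal. The result is hereditarily countable, so by CH it is the same for some $\alpha<\beta$.

Let $\pi:S_\alpha\to S_\beta$ be the order isomorphism. It maps $R$ onto itself, so it is the identity on $R$, and it maps $\QQ_\alpha$ onto $\QQ_\beta$. We are therefore in the setting of Subsection 3.4, with $S^-=S_\alpha$, $S^+=S_\beta$ and $\QQ=\QQ_\alpha$. Moreover, for $r\in\QQ$,
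\begin{equation}\tag{$*$}
\begin{aligned}
r\Vdash\dot h_\alpha\cap F=F'&\iff\pi(r)\Vdash\dot h_\beta\cap F=F',\\
r\Vdash\dot\varphi(F)=l&\iff\pi(r)\Vdash\dot\varphi(F)=l.
\end{aligned}
\end{equation}

Let $\mathcal D$ consist of those $p\leq p_*$ which, for some $k<\omega$, force
\[
\dot\varphi(F)\leq k\quad\text{for all finite }F\subseteq\dot h_\alpha\setminus\dot h_\beta.
\]
This set is open and dense below $p_*$. Take $L$, $q_0,\dots,q_{L-1}$ and $c_0$ from Lemma \ref{cycle}, and fix one $k$ which works for all the $q_i$. As $c_0$ forces $\dot h_\beta\setminus\dot h_\alpha\notin\dot{\mathcal I}$, there are $c\leq c_0$, a finite $F\subseteq\omega$ and $l>Lk$ such that
\[
c\Vdash F\subseteq\dot h_\beta\setminus\dot h_\alpha\ \text{ and }\ \dot\varphi(F)=l.
\]
By Lemma \ref{model}$(b)$ and $(*)$, the condition $c^+$ forces $F\subseteq\dot h_\alpha$ and $\dot\varphi(F)=l$, while $c^-$ forces $F\cap\dot h_\alpha=\emptyset$.

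Let $\langle g_i:i<L\rangle$ be the path which Lemma \ref{cycle} gives for $c$, with vertices $r_0,\dots,r_L$. By Lemma \ref{model}, every member of $\QQ$ has an extension in $\QQ$ deciding $\dot h_\alpha\cap F$ and $\dot\varphi\rs\mathcal P(F)$. So by Lemma \ref{paths}$(b)$ we may assume that for each $i\leq L$ there are $F_i$ and $\psi_i$ with
\[
r_i\Vdash\dot h_\alpha\cap F=F_i\ \text{ and }\ \dot\varphi\rs\mathcal P(F)=\psi_i.
\]
Then $F_0=F$, $F_L=\emptyset$ and $\psi_0(F)=l$.

For $i<L$, the condition $g_i$ extends $r_i$, $\pi(r_{i+1})$ and $q_i$. By $(*)$ we get $\psi_i=\psi_{i+1}$, and $g_i$ forces $F_i\setminus F_{i+1}\subseteq\dot h_\alpha\setminus\dot h_\beta$. So all the $\psi_i$ are one monotone subadditive function $\psi$, and $\psi(F_i\setminus F_{i+1})\leq k$ for $i<L$. But $F=\bigcup_{i<L}(F_i\setminus F_{i+1})$, so
\[
l=\psi(F)\leq\sum_{i<L}\psi(F_i\setminus F_{i+1})\leq Lk<l.
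\]
This contradiction proves $(d)$.

Finally, a continuous map from $\omega^*$ onto $[0,\omega_2]$ would pull the clopen sets $[0,\alpha]$ back to a strictly increasing $\omega_2$-sequence in $\Pw/\fin$, contrary to $(d)$. \qed

\section{On $\ell_\infty$ versus $\Pw$}

In this section we work in ZFC. Brech and Koszmider \cite{BK2} embedded each $C(\St(A))$ isometrically into some $C(\St(B))$, where $B$ has no uncountable \emph{well-ordered} chain. Since $\Pw$ has no such chain either, this did not decide whether $\ell_\infty$ can embed while $\Pw$ does not. We exclude uncountable chains of every order type.

Lifting a convex set through binary expansions, and combining connectedness with a change of expansions, are both taken from \cite{BK2}. The new point is to move along a segment of finitely supported measures, on which two of the supports look identical.

\begin{theorem}\label{chains}
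For every infinite Boolean algebra $A$ there is a Boolean algebra $B$ such that $|B|\leq|A|$, every chain in $B$ is countable, and $C(\St(A))$ embeds isometrically into $C(\St(B))$.
\end{theorem}

\begin{proof}
Let $\rho:2^\omega\to[0,1]$ be given by $\rho(y)=\sum_i y(i)2^{-i-1}$. For $x\in(2^\omega)^A$ define $\mu_x:A\to[0,1]$ by $\mu_x(a)=\rho(x(a))$. Let $X$ be the closed set of those $x$ for which $\mu_x$ is a finitely additive probability measure, and let $B$ be the clopen algebra of $X$. Then $|B|\leq|A|$. The map $x\mapsto\mu_x$ is continuous from $X$ onto $\Prob(\St(A))$. So sending $f$ to the function $x\mapsto\int f\,d\mu_x$ embeds $C(\St(A))$ isometrically into $C(X)=C(\St(B))$.

Suppose $\mathcal C\subseteq B$ is an uncountable chain. Whether $x$ belongs to a given $U\in\mathcal C$ depends only on finitely many digits of $x(a)$, for $a$ in a finite set $J_U\subseteq A$. Thinning out $\mathcal C$, we may assume:
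\begin{itemize}
\item[$(1)$] The sets $J_U$ form a $\Delta$-system with root $J$, and each $J_U\setminus J$ is listed without repetition as $\langle a^U_i:i<d\rangle$, for a fixed $d$.
\item[$(2)$] There are a fixed $n$ and a fixed finite set $W$ such that for all $U\in\mathcal C$ and $x\in X$,
\[
x\in U\iff\big(\langle x(a)\rs n:a\in J\rangle,\langle x(a^U_i)\rs n:i<d\rangle\big)\in W.
\]
\end{itemize}
The value of $\langle x(a)\rs n:a\in J\rangle$ divides $X$ into finitely many clopen pieces. On one piece $X'$, the members of $\mathcal C$ have uncountably many different traces. A linear order in which all bounded intervals are finite is countable. So we can find $U_0\subseteq U_1$ in $\mathcal C$, with infinitely many members of $\mathcal C$ between them, and points
\[
x_0\in X'\setminus U_1,\qquad x_1\in X'\cap U_0.
\]

On the finite subalgebra generated by $J_{U_0}\cup J_{U_1}$, every measure agrees with a finitely supported one. So after changing $x_0$ and $x_1$ outside $J_{U_0}\cup J_{U_1}$, we may assume that $\mu_{x_0}$ and $\mu_{x_1}$ are finitely supported. Put $\nu_t=(1-t)\mu_{x_0}+t\mu_{x_1}$ for $t\in[0,1]$. As $a$ ranges over $A$, there are only finitely many functions $t\mapsto\nu_t(a)$. Hence there are $U,U'\in\mathcal C$ with $U_0\subseteq U\subsetneq U'\subseteq U_1$ and
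\[
\nu_t(a^U_i)=\nu_t(a^{U'}_i)\qquad\text{for all }t\in[0,1]\text{ and }i<d.
\]

Consider the sets
\[
T_0=\{t:\nu_t=\mu_z\text{ for some }z\in X'\setminus U\},\qquad
T_1=\{t:\nu_t=\mu_y\text{ for some }y\in X'\cap U\}.
\]
They are closed by compactness, and $0\in T_0$, $1\in T_1$. The function $\rho$ maps the sequences with $n$ prescribed initial digits onto an interval. So every $\nu_t$ equals $\mu_x$ for some $x\in X'$, that is, $T_0\cup T_1=[0,1]$. By connectedness there is $t\in T_0\cap T_1$, with witnesses $z$ and $y$.

Let $w$ agree with $y$, except that $w(a^{U'}_i)=z(a^U_i)$ for $i<d$. Then $\mu_w=\nu_t$ and $w\rs J=y\rs J$, so $w\in X'$. As $w\rs J_U=y\rs J_U$, we have $w\in U$. On the other hand, the data of $w$ for $U'$ in $(2)$ are the data of $z$ for $U$, so $w\notin U'$. This contradicts $U\subseteq U'$.
\end{proof}

\begin{corollary}
There is a Boolean algebra $B$ such that $\ell_\infty$ embeds isometrically into $C(\St(B))$, but $\Pw$ does not embed into $B$.
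\end{corollary}

\begin{proof}
Apply Theorem \ref{chains} to $A=\Pw$, for which $C(\St(A))=\ell_\infty$. The Dedekind cuts of the rationals show that $\Pw$ has an uncountable chain.
\end{proof}

\end{document}
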